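\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bOm}{\overline{\Omega}}

\begin{document}

\title[Waveguides with one or two infinite directions]
{Nonlinear hyperbolic equations in waveguides with one or two infinite
directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metcalfe, Sogge and Stewart showed that quadratic quasilinear Klein-Gordon and
Dirichlet-wave equations in $\R^n\times\Omega$ have global small solutions
when $n\ge3$. We prove that this remains true for $n=2$, for every smooth
bounded cross section $\Omega$ and every mass outside a set of Hausdorff
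dimension zero. For all masses, data of size $\eps$ give a lifespan of at least
$\exp(c/\eps)$ if $n=2$ and $c\eps^{-2}$ if $n=1$. Both bounds are optimal for
systems. In particular, there is a constant coefficient semilinear
Dirichlet-wave system in the slab $\R^2\times(0,\pi)$ for which arbitrarily
small data blow up.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the problem
\begin{equation}\label{1.1}
\begin{cases}
(\square+m^2)u=Q(y,u,u',u''),\qquad (t,x,y)\in\R_+\times\R^n\times\Omega,\\
u(0,\cdot)=f,\quad \partial_tu(0,\cdot)=g,
\end{cases}
\end{equation}
when $n=1$ or $n=2$. Here $\Omega\subset\R^d$ is a bounded domain with smooth
boundary, $\square=\partial_t^2-\Delta_x-\Delta_y$, and $u'$, $u''$ are the
first and second derivatives in all the variables. The unknown may be scalar or
take values in $\R^K$. The nonlinearity is
\begin{equation}\label{1.2}
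Q=\sum_{0\le a,b\le n+d}\gamma^{ab}(y,u,u')\,\partial_a\partial_bu+R(y,u,u'),
\end{equation}
where the $\gamma^{ab}=\gamma^{ba}$ are symmetric matrices that are linear in
$(u,u')$, and $R$ is a quadratic form in $(u,u')$. The coefficients are smooth
functions of $y\in\bOm$.

Throughout, we are in one of two cases. In the \emph{Dirichlet case}, $m\ge0$
and $u=0$ for $y\in\partial\Omega$. In the \emph{Neumann case}, $m>0$,
$\partial_\nu u=0$ for $y\in\partial\Omega$, and the nonlinear Neumann
condition of \cite{MSS} holds: with $\theta=(0,\dots,0,\nu(y))$,
\begin{equation}\label{1.3}
\sum_{a,b}\gamma^{ab}(y,u,u')\theta_a\xi_b=0\quad\text{if }\
y\in\partial\Omega,\ \ \theta\cdot\xi=0,\ \ \theta\cdot u'=0 .
\end{equation}
The data are smooth and compatible to infinite order. This means that all the
functions $\partial_t^ku(0,\cdot)$, computed from the equation, satisfy the
boundary condition. We fix $B>0$, put $N=4d+24$, and assume that
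\begin{equation}\label{1.4}
f=g=0\ \text{ for }|x|>B,\qquad \|f\|_{H^{N+1}}+\|g\|_{H^N}\le\eps .
\end{equation}

For $n\ge3$ and constant coefficients, Metcalfe, Sogge and Stewart
\cite[Theorems 1.1 and 1.2]{MSS} proved small data global existence in both
cases. For $n=2$ the spectrum of the cross section enters. Let
$\lambda_1^2\le\lambda_2^2\le\cdots$ be the eigenvalues of $-\Delta_y$ with the
given boundary condition, and let $\mu_j=(m^2+\lambda_j^2)^{1/2}>0$. We call $m$
\emph{Diophantine} for $\Omega$ if there are $c,\tau>0$ such that
\begin{equation}\label{1.5}
|\mu_j+\mu_k-\mu_l|\ge c\,(j+k+l)^{-\tau},\qquad j,k,l\ge1 .
\end{equation}
Our main result lowers the dimension in the theorems of \cite{MSS} to two.

\begin{theorem}\label{thm1}
Let $n=2$ and let $m$ be Diophantine for $\Omega$. If $\eps$ is small enough,
then \eqref{1.1} has a global smooth solution, and
$$|u|+|u'|+|u''|\le C\eps(1+t)^{-1}.$$
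For every $\Omega$, the masses that are not Diophantine form a set of Hausdorff
dimension zero.
\end{theorem}

No null condition is imposed, and $N$ does not depend on the exponent $\tau$.
An explicit Diophantine example is $m=1$, $\Omega=(0,\pi)$. For an arbitrary
mass we have the following.

\begin{theorem}\label{thm2}
There is a $c>0$ such that, for small $\eps$, \eqref{1.1} has a smooth solution
on $[0,T_\eps]$, where
$$T_\eps=\exp(c/\eps)\ \text{ if }n=2,\qquad T_\eps=c\,\eps^{-2}\ \text{ if }n=1 .$$
\end{theorem}

One would like to have Theorem \ref{thm1} with no condition on the mass. For
systems this is false, and neither lifespan in Theorem \ref{thm2} can be
improved.

\begin{theorem}\label{thm3}
Let $n=1$ or $2$. Suppose that $m^2-\Delta_y$ has real eigenfunctions
$\phi_1,\phi_2,\phi_3$, not necessarily distinct, with eigenvalues $\omega_j^2$,
$\omega_j>0$, such that
\begin{equation}\label{1.6}
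\omega_1+\omega_2=\omega_3,\qquad \phi_j^2+|\nabla\phi_j|^2>0\ \text{ on }\bOm,
\quad j=1,2,3 .
\end{equation}
Then there are a semilinear system \eqref{1.1} of seven real equations and a
constant $C$ with the following property. For every small $\eps$ there are
smooth compatible data satisfying \eqref{1.4}, with $B=3$, for which no smooth
solution exists on $[0,T]$, where
$$T=\exp(C/\eps)\ \text{ if }n=2,\qquad T=C\eps^{-2}\ \text{ if }n=1 .$$
In the Dirichlet case with $m=0$ and $\Omega=(0,\pi)$, condition \eqref{1.6}
holds and the system can be taken to have constant coefficients.
\end{theorem}

The second condition in \eqref{1.6} is automatic on an interval, so there
every exact resonance $\mu_j+\mu_k=\mu_l$ produces blowup for some system. It
also holds for the radial eigenfunctions of a ball. Taking
$3m^2=\lambda_l^2-4\lambda_j^2$, we get infinitely many such masses for a ball
of any dimension.

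Some cases are not decided here. Our counterexamples are systems, and we do not
know whether a single real equation can blow up when $n=2$. We do not treat
global existence for masses that violate \eqref{1.5} without satisfying
\eqref{1.6}. Also, although Theorem \ref{thm1} allows $m=0$, we have not
verified \eqref{1.5} with $m=0$ for any domain.

The first global results in waveguides, for $n\ge5$, are due to Lesky and Racke
\cite{LR}. After \cite{MSS}, Metcalfe and Stewart \cite{MSt} studied the
massless Neumann problem, which has a zero mode and is not considered here. The
closest work in low dimensions that we know is that of Li, Tao and Yin
\cite{LTY}. For $m=1$, and for data that need not have compact support, they
obtain the lifespan $\exp(c/\eps^2)$ on $\R^2\times\mathbb T$. They also state
the bound $c\eps^{-2}$ on $\R\times\mathbb T$. Our proof gives global existence
on $\R^2\times\mathbb T^d$ for every $m>0$ when the coefficients are constant
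(see the end of \S4). A global result on $\R^2\times\mathbb T$, which we have
not been able to consult, is mentioned in \cite{XZ}, and we claim no priority
for that case.

In Minkowski space, global existence is due to Klainerman \cite{K} and Shatah
\cite{Sh} for $n\ge3$. For $n=2$ it is due to Simon and Taflin \cite{ST} and to
Ozawa, Tsutaya and Tsutsumi \cite{OTT}. For systems on $\R^2$ with finitely many
masses, see Sunagawa \cite{Su} for the nonresonant case. In the resonant case,
structural conditions giving global existence were found by Delort, Fang and
Xue \cite{DFX} and by Kawahara and Sunagawa \cite{KS}. The resonant examples
recalled in \cite{KS}, and the multiple speed example in \cite[Theorem 1.1]{Z},
are global solutions with growing norms. Ozawa and Sunagawa \cite{OS} turned
resonant growth into small data blowup for a Schr\"odinger system.

Our existence proof uses hyperboloids and an ordinary differential equation
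along rays, as in \cite{K,H,DFX}, together with the elliptic estimates of
\cite{MSS}. Using the mass as a parameter to control small divisors is a
familiar device on compact manifolds; see, e.g., \cite{DS}. The difficulty in a
waveguide is that $Q$ does not respect the boundary conditions. Eigenfunction
expansions therefore converge slowly, however smooth the solution is, and one
cannot pay for small divisors with derivatives. We pay for them with time. At
hyperbolic time $\rho$ we apply a normal form only to frequencies below a small
power of $\rho$. The remaining frequencies gain a small power of $\rho$, which
is enough because the energies grow only like $t^{C\eps}$.

For Theorem \ref{thm3} we use the explosive three wave interaction known from
plasma physics. The usual asymptotic analysis loses control of the solution as
the amplitudes grow. We get around this by letting the size of the data be a
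complex parameter. If all these solutions existed, the test function method
\cite{MP} would give a crude bound for them. Hadamard's three circles theorem
would then extend the validity of the asymptotic equations beyond their own
blowup time. Complex data have been used to produce blowup before, by a
different method, in \cite{LS}.

Sections 2 and 3 contain the linear estimates, first in $\R^n$ and then in the
waveguide. Theorems \ref{thm1} and \ref{thm2} are proved in \S4, and Theorem
\ref{thm3} in \S5. We write $X\lesssim Y$ for $X\le CY$.

\section{Linear estimates in $\R_+\times\R^n$}

Let $\square_0=\partial_t^2-\Delta_x$, $L_j=t\partial_{x_j}+x_j\partial_t$, and
$$\{Z\}=\{\partial_t,\partial_{x_j},L_j:1\le j\le n\},\qquad
\{\Gamma\}=\{Z\}\cup\{\partial_{y_1},\dots,\partial_{y_d}\}.$$
The symbols $L^\alpha$, $Z^\alpha$, $\Gamma^\alpha$ denote products of $|\alpha|$
of these fields in any order, and $|h|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha h|$.
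Inside the light cone we put $\rho=(t^2-|x|^2)^{1/2}$, and $H_\rho$ is the
corresponding hyperboloid. Note that
\begin{equation}\label{2.1}
1\le\rho\le t\le\rho^2\qquad\text{if }|x|\le t-1 .
\end{equation}
We begin with Klainerman's Sobolev inequality on hyperboloids.

\begin{lemma}\label{lem2.1}
If $n\le2$ and $(t,x)\in H_\rho$, then
$$t^n|h(t,x)|^2\lesssim\sum_{|\alpha|\le2}\int_{(s,x')\in H_\rho,\ s\le2t}
|L^\alpha h(s,x')|^2\,dx' .$$
\end{lemma}

\begin{proof}
Parametrize $H_\rho$ by $x'$. Then $L_j$ becomes $s\partial_{x'_j}$, and
$t/2\le s\le3t/2$ on the ball $|x'-x|\le t/2$. Apply the rescaled embedding
$H^2\subset L^\infty$ on this ball.
\end{proof}

\begin{lemma}\label{lem2.2}
Let $n=2$. On a ray $x=tz$, $|z|<1$, regard $v=th$ as a function of $\rho$. At
points with $|x|\le t-1$,
$$|\partial_\rho v|\lesssim t|h|_1,\qquad
|\partial_\rho^2v-t\,\square_0h|\lesssim\rho^{-2}\,t|h|_2 ,$$
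uniformly in $z$.
\end{lemma}

\begin{proof}
The first bound follows from
$\partial_\rho=(\rho/t)\partial_t+(t\rho)^{-1}\sum x_jL_j$. For the second, use
$$\square_0=\partial_\rho^2+2\rho^{-1}\partial_\rho-\rho^{-2}(L_1^2+L_2^2-L_{12}^2),
\qquad L_{12}=(x_1L_2-x_2L_1)/t .$$
The ratio $t/\rho$ is constant on the ray, and the functions $x_j/t$ and
$L_k(x_j/t)$ are bounded.
\end{proof}

For \S5 we need a version near the axis $x=0$. Fix a real
$\psi\in C_0^\infty(\{|x|<1\})$ with $\int\psi=1$, and set
$$\cM h(t)=t^{n/2}\int\psi(x)h(t,x)\,dx .$$

\begin{lemma}\label{lem2.3}
For $t\ge1$, with suprema taken over $|x|\le1$,
\begin{align*}
|\partial_t^2\cM h-\cM\square_0h|&\lesssim t^{n/2-2}\sup|h|_2,\\
|\cM(h_1h_2)-t^{-n/2}\cM h_1\,\cM h_2|&\lesssim t^{n/2-1}\sup|h_1|_1\,\sup|h_2|_1 .
\end{align*}
\end{lemma}

\begin{proof}
Since $t\partial_{x_j}=L_j-x_j\partial_t$, we have
$|\nabla_xh|\lesssim t^{-1}|h|_1$ for $|x|\le1$. This gives the second bound.
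For the first, note that
$$\partial_t^2\cM h-\cM\square_0h
=\cM\big(\Delta_xh+nt^{-1}\partial_th\big)+\tfrac n2(\tfrac n2-1)t^{-2}\cM h$$
and
$$t^2\Delta_x+nt\partial_t=\sum L_j^2-2\,t\,x\cdot\nabla_x\partial_t
-|x|^2\partial_t^2-x\cdot\nabla_x .$$
The right side of the last identity, applied to $h$, is $O(|h|_2)$ for
$|x|\le1$.
\end{proof}

\section{Linear estimates for waveguides}

Let $A=m^2-\Delta_y$, with the given boundary condition, and let
$P=\square+m^2=\square_0+A$. The fields $Z$ commute with $P$ and preserve the
boundary condition. Let $e_j$ be a real orthonormal basis with
$Ae_j=\mu_j^2e_j$, and let $\Pi_\Lambda$ be the projection onto the span of the
$e_j$ with $\mu_j\le\Lambda$. We use two classical facts. The first is Weyl's
law, which gives $\mu_j\approx j^{1/d}$. The second is elliptic regularity:
since $\mu_1>0$,
\begin{equation}\label{3.1}
\|h\|_{H^k(\Omega)}\lesssim\|Ah\|_{H^{k-2}(\Omega)},\qquad k\ge2,
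\end{equation}
if $h$ satisfies the boundary condition.

In the next three statements, $w$ is smooth, satisfies the boundary condition,
and has compact support in $x$, locally uniformly in $t$. The first is a form
of \cite[Lemma 3.2]{MSS}.

\begin{lemma}\label{lem3.1}
For fixed $(t,x)$ and $k\ge1$, with norms taken over $\Omega$,
\begin{align}
\|w\|_{H^k}&\lesssim\|w\|_2+\sum_{|\beta|\le k-1}\|(\partial_{t,x}^\beta w)'\|_2
+\sum_{|\beta|\le k-2}\|\partial_{t,x,y}^\beta Pw\|_2,\label{3.2}\\
\sup_y|w|_k&\lesssim\sum_{|\alpha|\le k+d+1}\|Z^\alpha w\|_2
+\big\|\,|Pw|_{k+d-1}\big\|_2 .\label{3.3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{3.1},
$\|w\|_{H^k}\lesssim\|\square_0w\|_{H^{k-2}}+\|Pw\|_{H^{k-2}}$, and
$\square_0w$ satisfies the boundary condition. Iterating down to $H^1$ or $L^2$
gives \eqref{3.2}. If $k$ is odd we may instead start from $H^{k+1}$. So for
every $k$,
$$\|w\|_{H^k}\lesssim\sum_{|\beta|\le k+1}\|\partial_{t,x}^\beta w\|_2
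+\sum_{|\beta|\le k-1}\|\partial^\beta_{t,x,y}Pw\|_2 .$$
Applying this to $Z^\alpha w$ and using $H^d(\Omega)\subset L^\infty(\Omega)$
gives \eqref{3.3}.
\end{proof}

Put $E[w](t)=\|w(t)\|_2+\|w'(t)\|_2$, with norms over $\R^n\times\Omega$.

\begin{lemma}\label{lem3.2}
Let $\gamma^{ab}=\gamma^{ba}$ be smooth symmetric matrices with small
$L^\infty$ norm. In the Neumann case assume that
$\sum\gamma^{ab}\theta_a\xi_b=0$ on the boundary whenever $\theta\cdot\xi=0$. If
$Pw-\sum\gamma^{ab}\partial_a\partial_bw=G$, then
\begin{equation}\label{3.4}
E[w](t)\lesssim E[w](t_0)+\int_{t_0}^t\big(\|G\|_2+\|\gamma'\|_\infty E[w]\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Multiply by $\partial_tw$ and integrate by parts. The boundary integrand is
$(\partial_\nu w+\sum\gamma^{ab}\theta_a\partial_bw)\cdot\partial_tw$, which
vanishes in both cases. The resulting energy is comparable to $E[w]^2$ because
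$\mu_1>0$.
\end{proof}

\begin{lemma}\label{lem3.3}
If $\rho\ge t_0>0$ and $t_1\ge t_0$, then
$$\int_{H_\rho\cap\{t\le t_1\}}\|w\|_{L^2(\Omega)}^2\,dx\lesssim
E[w](t_0)^2+\int_{t_0}^{t_1}\|Pw\|_2\,\|\partial_tw\|_2\,dt .$$
\end{lemma}

\begin{proof}
Integrate $Pw\cdot\partial_tw$ over
$\{t_0\le t\le t_1,\ t^2-|x|^2\le\rho^2\}\times\Omega$. The energy on the flat
top is nonnegative. Twice the flux density through $H_\rho$ is
$$\int_\Omega\Big(|\partial_tw|^2+|\nabla_xw|^2
+\frac2t\,\partial_tw\cdot(x\cdot\nabla_x)w+Aw\cdot w\Big)dy
\ \ge\ \mu_1^2\|w\|^2_{L^2(\Omega)} .\qedhere$$
\end{proof}

The next lemma is all that we need about the convergence of eigenfunction
expansions.

\begin{lemma}\label{lem3.4}
Let $\Lambda\ge1$. Then $\|\Pi_\Lambda h\|_{C^2}\lesssim\Lambda^{d+2}\|h\|_2$.
If $h\in C^3(\bOm)$ satisfies the boundary condition, then
\begin{equation}\label{3.5}
\|(I-\Pi_\Lambda)h\|_{H^2}\lesssim\Lambda^{-1/2}\|h\|_{C^3}.
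\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.1} and interpolation,
$\|\Pi_\Lambda h\|_{H^k}\lesssim\Lambda^k\|h\|_2$. The first bound follows from
Sobolev's lemma.

For \eqref{3.5} it suffices, by \eqref{3.1}, to show that $b=Ah$ satisfies
$\|(I-\Pi_\Lambda)b\|_2\lesssim\Lambda^{-1/2}\|b\|_{C^1}$. Take
$\varphi\in C_0^\infty(\Omega)$ with $0\le\varphi\le1$,
$|\nabla\varphi|\lesssim\Lambda$, and $\varphi=1$ at distance at least
$1/\Lambda$ from $\partial\Omega$. Then
$\|(1-\varphi)b\|_2\lesssim\Lambda^{-1/2}\|b\|_\infty$. Since $\varphi b$ is in
the form domain of $A$,
$$\|(I-\Pi_\Lambda)\varphi b\|_2\lesssim\Lambda^{-1}\|\varphi b\|_{H^1}
\lesssim\Lambda^{-1/2}\|b\|_{C^1}.\qedhere$$
\end{proof}

We now come to the key estimate for Theorem \ref{thm1}. Dots denote
$\partial_\rho$. Let
\begin{equation}\label{3.6}
\cB(h_1,h_2)=c(y)\,\partial_y^{\beta_1}h_1\,\partial_y^{\beta_2}h_2,\qquad
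c\in C^\infty(\bOm),\quad|\beta_1|,|\beta_2|\le2 .
\end{equation}

\begin{proposition}\label{prop3.5}
Assume \eqref{1.5}. There is an $\eta=\eta(d,\tau)\in(0,1/2)$ with the
following property. Let $\rho_0\ge1$, and let $v_1,v_2$ be smooth real functions
on $[\rho_0,\infty)\times\bOm$ that satisfy the boundary condition and
\begin{equation}\label{3.7}
\|v_r\|_{C^3}+\|\dot v_r\|_2\le\rho^{\eta},\qquad
\|\ddot v_r+Av_r\|_2\le\rho^{-1+\eta},\qquad r=1,2 .
\end{equation}
Let $b(\rho)$ be a scalar function with $|b|+\rho|\dot b|\le\rho^{-1}$. Then
$$\sup_{\rho_1\ge\rho_0}\Big\|\int_{\rho_0}^{\rho_1}e^{-i\rho\sqrt A}A^{-1/2}\,
b\,\cB(v_1,v_2)\,d\rho\Big\|_{L^2(\Omega)}\le C,$$
with $C$ independent of $\rho_0$, $v_1$, $v_2$ and $b$.
\end{proposition}

\begin{proof}
Define $\kappa$ by $\kappa(2d+5)(4d+4+d\tau)=1/2$, and let $\eta=\kappa/8$. It
suffices to show that the integral over a subinterval $J$ of $[R,2R]$,
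$R\ge1$, is $O(R^{-\kappa/4})$. Put
$$\Lambda=R^\kappa,\qquad\Lambda_1=\Lambda^{2d+5},\qquad
\Pi=\Pi_\Lambda,\qquad\Pi_1=\Pi_{\Lambda_1}.$$
By Lemma \ref{lem3.4}, on $J$ we have
\begin{align*}
\|\cB((I-\Pi)v_1,v_2)\|_2&\lesssim\Lambda^{-1/2}R^{2\eta},\\
\|\cB(\Pi v_1,(I-\Pi_1)v_2)\|_2&\lesssim\Lambda^{d+2}\Lambda_1^{-1/2}R^{2\eta}
=\Lambda^{-1/2}R^{2\eta},\\
\|A^{-1/2}(I-\Pi_1)\cB(\Pi v_1,\Pi_1v_2)\|_2&\lesssim
\Lambda_1^{-1}\Lambda^{d+2}R^{2\eta}\le\Lambda^{-1/2}R^{2\eta}.
\end{align*}
In the last line we used $\|\Pi_1v_2\|_{H^2}\lesssim\|Av_2\|_2$. As
$\int_J|b|\le1$, these three terms contribute
$O(R^{2\eta-\kappa/2})=O(R^{-\kappa/4})$.

It remains to treat $\Pi_1\cB(\Pi v_1,\Pi_1v_2)$. Write
$$\langle v_r,e_j\rangle=\sum_\pm a_{r,j}^\pm e^{\pm i\mu_j\rho},\qquad
a^\pm_{r,j}=\tfrac12e^{\mp i\mu_j\rho}\langle v_r\mp i\mu_j^{-1}\dot v_r,e_j\rangle .$$
By \eqref{3.7}, $|a^\pm_{r,j}|\lesssim R^\eta$ and
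$|\dot a^\pm_{r,j}|\lesssim R^{-1+\eta}$. The integral to be estimated is a sum
of $O(\Lambda_1^{3d})$ terms
\begin{equation}\label{3.8}
\mu_l^{-1}\langle\cB(e_j,e_k),e_l\rangle\,e_l\int_J
e^{i\rho(\pm\mu_j\pm\mu_k-\mu_l)}\,b\,a^\pm_{1,j}\,a^\pm_{2,k}\,d\rho,
\qquad\mu_j,\mu_k,\mu_l\le\Lambda_1 ,
\end{equation}
where the two signs are independent. The coefficient in front is
$O(\Lambda_1^{d+4})$. By \eqref{1.5} and Weyl's law,
$|\pm\mu_j\pm\mu_k-\mu_l|\gtrsim\Lambda_1^{-d\tau}$ for all choices of signs. One
integration by parts shows that the integral in \eqref{3.8} is
$O(\Lambda_1^{d\tau}R^{-1+2\eta})$. The sum is therefore
$$O\big(\Lambda_1^{4d+4+d\tau}R^{-1+2\eta}\big)=O(R^{-1/2+\kappa/4})
=O(R^{-\kappa/4}).\qedhere$$
\end{proof}

We end this section with the second assertion of Theorem \ref{thm1}.

\begin{proposition}\label{prop3.6}
The set of $m>0$ for which \eqref{1.5} fails has Hausdorff dimension zero. If
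$\Omega=(0,\pi)$, then $m=1$ is not in this set.
\end{proposition}

\begin{proof}
Consider
\begin{align*}
\Phi&=(\mu_j+\mu_k+\mu_l)(\mu_j+\mu_k-\mu_l)(\mu_k+\mu_l-\mu_j)(\mu_l+\mu_j-\mu_k)\\
&=2(\mu_j^2\mu_k^2+\mu_k^2\mu_l^2+\mu_l^2\mu_j^2)-\mu_j^4-\mu_k^4-\mu_l^4 .
\end{align*}
As a function of $m$,
\begin{equation}\label{3.9}
\Phi(m)=3m^4+2m^2(\lambda_j^2+\lambda_k^2+\lambda_l^2)+\Phi(0),
\end{equation}
so $\Phi'(m)\ge12m^3$. Restrict $m$ to a compact subinterval of $(0,\infty)$,
where $\mu_j\lesssim j$. The set on which
$|\mu_j+\mu_k-\mu_l|<(j+k+l)^{-\tau}$ then lies in an interval $I_{jkl}$ of
length $O((j+k+l)^{3-\tau})$. Only countably many $m$ have an exact resonance.
Any other $m$ for which \eqref{1.5} fails lies, for each $\tau$, in infinitely
many $I_{jkl}$. Since $\sum|I_{jkl}|^s<\infty$ when $s(\tau-3)>3$, these $m$
form a set of $s$-dimensional measure zero for every $s>0$.

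If $\Omega=(0,\pi)$ and $m=1$, each $\mu_j^2$ is an integer congruent to $1$ or
$2$ modulo $4$. Suppose that $\Phi=0$. Since
$\Phi=4\mu_j^2\mu_k^2-(\mu_l^2-\mu_j^2-\mu_k^2)^2$ and $\Phi$ is symmetric, the
product of any two of $\mu_j^2,\mu_k^2,\mu_l^2$ is a square. So these numbers
are all odd or all twice an odd number. Then $\Phi$ or $\Phi/4$ is odd, a
contradiction. Hence $|\Phi|\ge1$, which gives \eqref{1.5} with $\tau=3$.
\end{proof}

\section{Existence theorems}

We translate time so that the data are given at $t_0=B+2$. By finite
propagation speed, solutions then vanish for $|x|\ge t-1$. Fix a smooth $\chi$
with $0\le\chi\le1$, $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.
Since Lemma \ref{lem2.1} involves times up to $2t$, it is convenient to study
\begin{equation}\label{4.1}
Pu=F:=\chi_T\,Q(y,u,u',u''),\qquad\chi_T=\chi(t/T),\quad T\ge t_0+1,
\end{equation}
with the given data. This agrees with \eqref{1.1} for $t\le T$ and is linear
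for $t\ge2T$. By homogeneity, $Z^\beta\chi_T$ and
$(t\partial_t+x\cdot\nabla_x)Z^\beta\chi_T$ are bounded on $|x|\le t$,
uniformly in $T$.

As in \cite{MSS}, we rely on the standard local theory (see, e.g.,
\cite{KSS,Ko}). It says that \eqref{4.1} has a unique smooth local solution. On
any given compact time interval, if $\eps$ is small, this solution exists and
$\sum_{|\alpha|\le N+1}\|\partial^\alpha u(t)\|_2\lesssim\eps$. Moreover, a
smooth solution can be continued as long as this sum stays bounded and
$|u|+|u'|$ stays below a fixed small constant.

Set
$$N_0=N/2+2=2d+14,\qquad N_1=N-d-4=N_0+d+6,$$
$$\sigma(t)=\int_1^ts^{-n/2}\,ds,\qquad\sigma_T(t)=\sigma(\min(t,2T)),\qquad
\cE(t)=\sum_{|\alpha|\le N}E[\Gamma^\alpha u](t).$$
The bootstrap hypothesis is
\begin{equation}\label{4.2}
|u|_{N_0}\le2D\eps\,t^{-n/2}\qquad\text{for }t\le2T .
\end{equation}
Here $D\ge1$ is to be chosen, and $D\eps$ is always assumed to be small. The
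constants in the next three lemmas do not depend on $D$, $T$ or $\eps$.

\begin{lemma}\label{lem4.1}
There is a $C_1\ge1$ such that, if $u$ solves \eqref{4.1} on $[t_0,t_1)$ and
satisfies \eqref{4.2} there, then
$$\cE(t)\lesssim\eps\exp\big(C_1D\eps\,\sigma_T(t)\big),\qquad t_0\le t<t_1 .$$
\end{lemma}

\begin{proof}
Commutators of the $\Gamma$ with translations are translations or zero. So
Leibniz's rule gives
\begin{equation}\label{4.3}
|F|_k\lesssim{\bf1}_{t\le2T}\,|u|_{N_0}\big(|u|_{k+1}+|u'|_{k+1}\big),
\qquad k\le N-1 .
\end{equation}
Let $\cE_Z=\sum_{|\alpha|\le N}E[Z^\alpha u]$. Applying \eqref{3.2} to the
functions $Z^\beta u$ and $\partial_{t,x}Z^\beta u$ gives
$$\cE\lesssim\cE_Z+\big\|\,|F|_{N-1}\big\|_2\lesssim\cE_Z+D\eps\,\cE .$$
Hence $\cE\lesssim\cE_Z$. For $|\alpha|\le N$, Leibniz's rule also gives
$$\Big|\Big(P-\chi_T\sum\gamma^{ab}\partial_a\partial_b\Big)Z^\alpha u\Big|
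\lesssim{\bf1}_{t\le2T}\,|u|_{N_0}\big(|u|_N+|u'|_N\big).$$
Lemma \ref{lem3.2} applies to $Z^\alpha u$, by \eqref{1.3} in the Neumann case.
Thus $\cE(t)\lesssim\eps+D\eps\int_{t_0}^t\cE\,d\sigma_T$, and Gronwall's
inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem4.2}
If $u$ solves \eqref{4.1} on $[t_0,\infty)$ and satisfies \eqref{4.2}, then
\begin{equation}\label{4.4}
|u|_{N_1}\le C_2\,\eps\,t^{-n/2}\exp\big(C_1D\eps\,\sigma_T(2t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $W(t)=\exp(C_1D\eps\sigma_T(t))$. Let $|\alpha|\le N-1$ and
$\rho\ge t_0$. By Lemma \ref{lem3.3}, \eqref{4.3} and Lemma \ref{lem4.1},
$$\int_{H_\rho\cap\{s\le2t\}}\|Z^\alpha u\|_{L^2(\Omega)}^2\,dx
\lesssim\eps^2+\eps^2\int_{t_0}^{2t}D\eps\,W^2\,d\sigma_T\lesssim\eps^2W(2t)^2 .$$
We apply Lemma \ref{lem2.1} for each $y$ and integrate over $\Omega$ to get
$$\|Z^\alpha u(t,x,\cdot)\|_{L^2(\Omega)}\lesssim\eps\,t^{-n/2}W(2t),
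\qquad|\alpha|\le N-3 .$$
At points of the support with $\rho<t_0$ we have $t<t_0^2$, and the same bound
follows from Lemma \ref{lem4.1} and Sobolev's lemma in $x$. Next, \eqref{4.3}
and Sobolev's lemma in $x$ give
$$\big\|\,|F|_{N-5}(t,x,\cdot)\big\|_{L^2(\Omega)}\lesssim D\eps\,t^{-n/2}\cE(t)
\lesssim\eps\,t^{-n/2}W(t).$$
Now use \eqref{3.3} with $k=N_1$.
\end{proof}

For Diophantine masses, the growing factor in \eqref{4.4} can be removed at the
cost of $d+6$ derivatives.

\begin{lemma}\label{lem4.3}
Let $n=2$, assume \eqref{1.5}, and suppose that $C_1D\eps\le\eta/2$, with $\eta$
as in Proposition \ref{prop3.5}. Then, under the hypotheses of Lemma
\ref{lem4.2}, $|u|_{N_0}\le C_3\,\eps\,t^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{4.4} and \eqref{2.1}, on the support of $u$ we have
\begin{equation}\label{4.5}
t|u|_{N_1}\lesssim\eps\,t^{\eta/2}\le\eps\rho^\eta,\qquad
t|F|_{N_1-2}\lesssim\eps^2t^{-1+\eta}\le\eps^2\rho^{-1+\eta}.
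\end{equation}
In view of \eqref{3.3}, it is enough to prove that
$\|tw(t,x,\cdot)\|_{L^2(\Omega)}\lesssim\eps$ whenever $w$ is a component of
$Z^\alpha u$ with $|\alpha|\le N_0+d+1$.

The translations in $t$ and $x$ are among the fields $Z$. Hence $Pw$ is a
finite sum of terms $(Z^\beta\chi_T)\,\cB(w_1,w_2)$. Here $\cB$ is as in
\eqref{3.6}, and each $w_r$ is a component of some $Z^{\beta'}u$ with
$|\beta'|\le N_1-3$. In particular, $w_1$ and $w_2$ satisfy the boundary
condition.

Fix a ray $x=tz$, $|z|<1$. Let $\rho_0\ge1$ correspond to its first point with
$t\ge t_0$ and $|x|\le t-1$. On the ray put $v=tw$ and $v_r=tw_r$. By Lemma
\ref{lem2.2} and \eqref{4.5}, the functions $v_r/(C\eps)$ satisfy \eqref{3.7}
for a fixed $C$, and
$$\ddot v+Av=\sum b\,\cB(v_1,v_2)+O_{L^2(\Omega)}(\eps\rho^{-2+\eta}),\qquad
b=t^{-1}Z^\beta\chi_T .$$
Since $\rho\partial_\rho=t\partial_t+x\cdot\nabla_x$, we have
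$|b|+\rho|\dot b|\lesssim t^{-1}\le\rho^{-1}$.

Let $a=e^{-i\rho\sqrt A}(v-iA^{-1/2}\dot v)$, so that
$$\dot a=-ie^{-i\rho\sqrt A}A^{-1/2}(\ddot v+Av).$$
At $\rho=\rho_0$, either $t=t_0$, or else $|x|=t-1$ and $a=0$. In both cases
$\|a(\rho_0)\|_2\lesssim\eps$. Proposition \ref{prop3.5} now gives
$\|v\|_2\le\|a\|_2\lesssim\eps+\eps^2$, uniformly in $z$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Call $T$ \emph{good} if \eqref{4.1} has a smooth solution $u_T$ on
$[t_0,\infty)$ with $|u_T|_{N_0}\le D\eps t^{-n/2}$. Choose $D\ge eC_2$, and also
$D\ge C_3$ in the case of Theorem \ref{thm1}. Take $D$ large enough that, for
small $\eps$, the local theory gives \eqref{4.2} when $T=t_0+1$. For Theorem
\ref{thm2}, define $T_*$ by $C_1D\eps\,\sigma(2T_*)=1$. For Theorem \ref{thm1},
let $T_*$ be arbitrary and assume that $C_1D\eps\le\eta/2$. We shall show that
$T_*$ is good.

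Suppose that $T\le T_*$ and that \eqref{4.1} has a solution on $[t_0,2T]$
satisfying \eqref{4.2}. This solution continues for all time, since the
equation is linear for $t\ge2T$. By Lemma \ref{lem4.2} or Lemma \ref{lem4.3},
$T$ is good. In particular, $t_0+1$ is good.

Now let $T$ be good and let $T<T'\le\min(T+h,T_*)$. The solutions $u_T$ and
$u_{T'}$ agree up to time $T$. Let $[t_0,t_1)\subset[t_0,2T']$ be the largest
interval on which $u_{T'}$ exists and satisfies \eqref{4.2}. By Lemma
\ref{lem4.1}, both solutions have $\cE\le C_*$ there, where $C_*$ denotes
constants that may depend on $T_*$. The difference $V=u_{T'}-u_T$ satisfies
$$\Big\|\Big(P-\chi_{T'}\sum\gamma^{ab}(y,u_{T'},u_{T'}')\partial_a\partial_b\Big)V\Big\|_2
\le C_*\big(E[V]+h\big).$$
So $E[V]\le C_*h$, by Lemma \ref{lem3.2} and Gronwall's inequality. We
interpolate with the bound for $V$ in $H^N([t_0,t_1)\times\R^n\times\Omega)$ and
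use Sobolev's lemma. This gives $|V|_{N_0}\le C_*h^s$ for some $s>0$.

If $h$ is small, depending only on $T_*$ and $\eps$, it follows that $u_{T'}$
satisfies \eqref{4.2} on $[t_0,t_1)$ with $2D$ replaced by $3D/2$. The
continuation principle then shows that $u_{T'}$ exists and satisfies \eqref{4.2}
on $[t_0,2T']$. So $T'$ is good, and after finitely many steps we reach $T_*$.

Thus, after the time translation, \eqref{1.1} has a solution with
\begin{equation}\label{4.6}
|u|_{N_0}\le D\eps\,t^{-n/2},\qquad t_0\le t\le T_* .
\end{equation}
Since $\sigma(t)=\log t$ for $n=2$ and $\sigma(t)=2\sqrt t-2$ for $n=1$, this
proves Theorem \ref{thm2}. Letting $T_*\to\infty$ and recalling Proposition
\ref{prop3.6}, we obtain Theorem \ref{thm1}.
\end{proof}

\noindent{\bf Remark.} The proofs apply unchanged when $\Omega$ is replaced by a
flat torus and $m>0$. Condition \eqref{1.5} was used only for the triples in
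\eqref{3.8} whose coefficient is nonzero. Suppose that $Q$ has constant
coefficients and use the trigonometric basis. For such a triple,
$\lambda_j,\lambda_k,\lambda_l$ are the sides of a possibly degenerate triangle,
so $\Phi(0)\ge0$. Then $\Phi(m)\ge3m^4$ by \eqref{3.9}, which gives \eqref{1.5}
for these triples with $\tau=3$. Hence global existence holds on
$\R^2\times\mathbb T^d$ for every $m>0$.

\section{Blowup for resonant masses}

This section is devoted to the proof of Theorem \ref{thm3}. We keep the time
translation of \S4, with $B=3$. Below, $(j,k,l)$ runs over $(1,2,3)$, $(2,1,3)$
and $(3,1,2)$.

\medskip\noindent{\bf The system.}
We need real bilinear forms $\cB_j$ in the functions and their first $y$
derivatives such that $\cB_j(\phi_k,\phi_l)=\phi_j$. By \eqref{1.6} we may take
$$\cB_j(h_1,h_2)=\phi_j\,\ell_k(h_1)\,\ell_l(h_2),\qquad
\ell_k(h)=\frac{\phi_kh+\nabla\phi_k\cdot\nabla_yh}{\phi_k^2+|\nabla\phi_k|^2}.$$
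For the Dirichlet problem on $(0,\pi)$ with $m=0$, we have
$\phi_1=\phi_2=\sin y$, $\phi_3=\sin2y$ and
$(\omega_1,\omega_2,\omega_3)=(1,1,2)$. In that case we use instead the constant
coefficient forms
$$\cB_1(h_1,h_2)=\cB_2(h_1,h_2)=h_2\partial_yh_1-\tfrac12h_1\partial_yh_2,\qquad
\cB_3(h_1,h_2)=\partial_y(h_1h_2).$$
Put $s_1=2\omega_1$, $s_2=2\omega_2$ and $s_3=-2\omega_3$. The unknowns are three
complex functions $u_j$ and one real function $w$, and the system is
\begin{equation}\label{5.1}
Pu_j=s_j\cB_j(u_k,u_l),\quad j=1,2,3,\qquad Pw=w^2+\sum_{j=1}^3|u_j|^2 .
\end{equation}

\medskip\noindent{\bf The data.}
Let $f_j,g_j\in C_0^\infty(\{|x|<1\})$ be real functions, to be chosen shortly.
For small $\zeta\in\mathbb C$, we give $u_j$ the data
$(\zeta f_j\phi_j,\zeta g_j\phi_j)$ at $t=t_0$. These data are compatible, and
by uniqueness $u_j=p_j(t,x)\phi_j(y)$, where
\begin{equation}\label{5.2}
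(\square_0+\omega_j^2)p_j=s_jp_kp_l .
\end{equation}

To get compatible data for $w$, solve \eqref{5.2} backward to time $t_0-1$. Then
solve $Pw=w^2+\tilde\chi(t)\sum|u_j|^2$ on $[t_0-1,t_0]$ with zero data at
$t_0-1$, where $\tilde\chi$ is smooth, vanishes near $t_0-1$, and equals $1$
near $t_0$. We use $(w,\partial_tw)(t_0)$ as data. The full data are then smooth,
compatible and supported in $|x|\le3$, and their norm in \eqref{1.4} is
$O(|\zeta|)$.

Define
$$q_j=\cM p_j,\qquad
\alpha_j^\pm=\tfrac12e^{\mp i\omega_jt}\big(q_j\mp i\omega_j^{-1}\partial_tq_j\big).$$
Then
\begin{equation}\label{5.3}
q_j=\sum_\pm\alpha_j^\pm e^{\pm i\omega_jt},\qquad
\partial_t\alpha_j^\pm=\mp\frac{i}{2\omega_j}e^{\mp i\omega_jt}
(\partial_t^2+\omega_j^2)q_j .
\end{equation}
Let $\beta_j(t)$ be defined in the same way as $\alpha_j^+$, but from the free
solution with data $(f_j,g_j)$. The phase $(\omega_j^2+|\xi|^2)^{1/2}$ has a
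single critical point, at $\xi=0$, and it is nondegenerate. By stationary
phase, as $t\to\infty$, $\beta_j(t)$ converges to a nonzero constant times
$\int f_j-i\omega_j^{-1}\int g_j$. We may therefore choose $f_j$ and $g_j$ so
that
\begin{equation}\label{5.4}
(\beta_1,\beta_2,\beta_3)(t)\to(1,1,i)\qquad\text{as }t\to\infty .
\end{equation}

\medskip\noindent{\bf The asymptotic equations.}
Choose a real $\varphi\in C_0^\infty((0,L))$, for some $L$, with
$\int\varphi=1$ and $\hat\varphi(\xi)=0$ at the nonzero numbers
$\xi=\pm\omega_1\pm\omega_2\pm\omega_3$. For instance, convolve a bump function
with the normalized indicator functions of the intervals $[0,2\pi/|\xi|]$. For
$t\ge t_0+L$ put
$$a_j^\pm(t)=\int\varphi(s)\,\alpha_j^\pm(t-s)\,ds,$$
and define $r=(r_1,r_2,r_3)$ by
\begin{equation}\label{5.5}
\begin{aligned}
\partial_ta_1^+&=-it^{-n/2}a_2^-a_3^++r_1,\\
\partial_ta_2^+&=-it^{-n/2}a_1^-a_3^++r_2,\\
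\partial_ta_3^+&=\phantom{-}it^{-n/2}a_1^+a_2^++r_3 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem5.1}
There is a $c_0\in(0,1]$ such that, if $\zeta$ is small and
$|\zeta|\sigma(T)\le c_0$, then $u_1,u_2,u_3$ exist on $[t_0,T]$ and
\begin{align}
|\partial_t\alpha_j^\pm|&\lesssim|\zeta|^2t^{-n/2}+|\zeta|t^{-2},
&&t_0\le t\le T,\label{5.6}\\
|r|&\lesssim|\zeta|t^{-2},&&t_0+L\le t\le T.\label{5.7}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{4.6} to the six real equations for the $u_j$. For a suitable $c_0$,
this gives existence and $|p_j|_2\lesssim|\zeta|t^{-n/2}$. In particular,
$|\alpha_j^\pm|\lesssim|\zeta|$. Note also that
$|\zeta|t^{-n/2}\lesssim t^{-1}$ for $t\le T$, for both values of $n$. By Lemma
\ref{lem2.3} and \eqref{5.2},
$$(\partial_t^2+\omega_j^2)q_j=s_jt^{-n/2}q_kq_l+O(|\zeta|t^{-2}).$$
Together with \eqref{5.3}, this gives \eqref{5.6} and
$$\partial_t\alpha_j^+=-\frac{is_j}{2\omega_j}\,t^{-n/2}\sum_{\pm,\pm}
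\alpha_k^\pm\alpha_l^\pm\,e^{it(\pm\omega_k\pm\omega_l-\omega_j)}+O(|\zeta|t^{-2}).$$
We evaluate this at time $t-s$ and integrate against $\varphi(s)$. By
\eqref{5.6}, $\alpha^\pm(t-s)=a^\pm(t)+O(|\zeta|/t)$ for $0\le s\le L$. So
replacing $\alpha^\pm(t-s)$ by $a^\pm(t)$, and $(t-s)^{-n/2}$ by $t^{-n/2}$,
costs $O(|\zeta|^2t^{-n/2-1})=O(|\zeta|t^{-2})$. The terms with nonzero
frequency then integrate to zero. For each $j$ exactly one term has frequency
zero, and it is the one displayed in \eqref{5.5}.
\end{proof}

The only purpose of the unknown $w$ is to supply the following bound, which
requires no smallness.

\begin{lemma}\label{lem5.2}
If \eqref{5.1} has a smooth solution on $[t_0,T+1]$, then $|r(t)|\le Ct$ for
$t_0+L+1\le t\le T$, with $C$ independent of $\zeta$ and $T$.
\end{lemma}

\begin{proof}
Fix a ball $U$ with closure in $\Omega$. Let $\Psi\ge0$ be a time translate of a
fixed function in $C_0^\infty(\R^{1+n}\times\Omega)$. We take $\Psi$ equal to
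$1$ on $[t-L,t]\times\{|x|\le1\}\times U$, and supported in times within
$(t-L-1,t+1)$. Since $|P(\Psi^4)|\lesssim\Psi^2$,
$$\int\Big(w^2+\sum|u_j|^2\Big)\Psi^4=\int w\,P(\Psi^4)\le\int w^2\Psi^4+C .$$
As $\phi_j$ does not vanish identically on $U$, the $L^2$ norm of $p_j$ over
$[t-L,t]\times\{|x|\le1\}$ is $O(1)$. After integration by parts in $s$, both
$a_j^\pm(t)$ and $\partial_ta_j^\pm(t)$ are integrals of $p_j$ over this set
against functions of size $O(t^{n/2})$. By \eqref{5.5},
$|r|\lesssim t^{n/2}\le t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $M=c_0(3/c_0)^{16}$, and define $T$ by $\eps\,\sigma(T)=M$. We claim that, if
$\eps$ is small, there is a $\zeta$ with $|\zeta|\le\eps$ for which \eqref{5.1}
has no smooth solution on $[t_0,T+1]$. Since the data have size $O(|\zeta|)$,
this gives the theorem after multiplying $\eps$ by a constant.

Suppose that the claim is false. The system \eqref{5.2} is complex analytic. So
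its solution on $[t_0,T]$ depends holomorphically on $\zeta$ near every value
for which it exists, as one sees by Picard iteration on finitely many short time
intervals. Moreover, $r=0$ when $\zeta=0$. Hence, for fixed $t$, the function
$r(t)/\zeta$ is holomorphic in the disc $|\zeta|\le\eps$.

Put $\lambda=3\eps/M<\eps$ and $t_1=1/\lambda$. Then $\lambda\sigma(T)=3$, while
$\lambda\sigma(t_1)\to0$ as $\eps\to0$. Let $t_1\le t\le T$. On the circle
$|\zeta|=c_0\eps/M$, Lemma \ref{lem5.1} gives $|r/\zeta|\lesssim t^{-2}$. On the
circle $|\zeta|=\eps$, Lemma \ref{lem5.2} gives
$|r/\zeta|\lesssim t/\eps\le t^2$. Since $\log(3/c_0)/\log(M/c_0)=1/16$, the
three circles theorem yields
\begin{equation}\label{5.8}
|r(t)|\lesssim\lambda\,(t^{-2})^{15/16}(t^2)^{1/16}=\lambda\,t^{-7/4}
\qquad\text{for }\zeta=\lambda,\quad t_1\le t\le T .
\end{equation}

From now on $\zeta=\lambda$. The $p_j$ are then real, so
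$a_j^-=\overline{a_j^+}$. We first find the amplitudes at time $t_1$. Lemma
\ref{lem5.1} applies on $[t_0,t_1]$, because $\lambda\sigma(t_1)\to0$. For any
fixed $t_2$ we have
$\alpha_j^+(t_2)=\lambda\beta_j(t_2)+O_{t_2}(\lambda^2)$. By \eqref{5.6},
$$\lambda^{-1}a_j^+(t_1)=\beta_j(t_2)+O_{t_2}(\lambda)
+O\big(\lambda\sigma(t_1)+t_2^{-1}\big).$$
Letting $\eps\to0$ and then $t_2\to\infty$, we see from \eqref{5.4} that
$\lambda^{-1}(a_1^+,a_2^+,a_3^+)(t_1)\to(1,1,i)$.

Now consider
$$I=\operatorname{Im}\big(a_1^-a_2^-a_3^+\big),\qquad
S=|a_2^+a_3^+|^2+|a_1^+a_3^+|^2+|a_1^+a_2^+|^2 .$$
We have just shown that $I(t_1)=(1+o(1))\lambda^3$. The inequality between
arithmetic and geometric means gives $S\ge3|I|^{4/3}$. By \eqref{5.5},
$$\partial_tI\ge t^{-n/2}S-S^{1/2}|r|\ge\tfrac32t^{-n/2}|I|^{4/3}
-\tfrac12t^{n/2}|r|^2 .$$
By \eqref{5.8},
$\int_{t_1}^Tt^{n/2}|r|^2\,dt\lesssim\lambda^2t_1^{-3/2}=\lambda^{7/2}$. So for
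small $\eps$,
$$I(t)\ge G(t):=\tfrac12\lambda^3+\tfrac32\int_{t_1}^ts^{-n/2}|I(s)|^{4/3}\,ds,
\qquad t_1\le t\le T .$$
Thus $\partial_t(G^{-1/3})\le-\frac12t^{-n/2}$. Integrating over $[t_1,T]$ gives
$$3=\lambda\sigma(T)\le2^{4/3}+\lambda\sigma(t_1).$$
Since $2^{4/3}<3$, this is impossible for small $\eps$.
\end{proof}

\end{document}
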